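\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\numberwithin{equation}{section}

\title{A Short Proof of the 64-Line Bound for Quartic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, computer-free proof that a complex quartic surface, projective or affine, carries either at most 64 lines or infinitely many. The argument includes the smooth case, and it needs neither the flecnodal divisor nor a classification of singular quartics or of lattices.
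\end{abstract}

\section{Introduction}

This note gives a new proof of the following theorem of Gonz\'alez-Alonso and Rams \cite[Thm~4.5]{GR}. No earlier bound on the number of lines is assumed, not even for smooth quartics.

\vspace*{1ex}
\noindent
{\bf Theorem~\ref{thm-main}.} {\sl
The number of lines on a complex quartic surface $S$ is at most $64$ in each of the following cases: \\
(a) $S\subset\PP^3$, the set $\sing(S)$ is finite, and no point of $S$ has multiplicity four; \\
(b) $S\subset\CC^3$, and $S$ is not ruled by lines.}

\vspace*{1ex}
A quartic with $64$ lines goes back to Schur \cite{Schur}. Segre \cite{Segre} stated the upper bound for smooth quartics, but he relied on the false assertion that a line meets at most $18$ others. Rams and Sch\"utt \cite{RS} repaired the proof, using base changes and isogenies of elliptic fibrations together with the flecnodal divisor. Veniani \cite{Ven} extended the bound to quartics with rational double points, through an analysis of lines passing through singularities and of triangle-free configurations. The proof in \cite{GR} quotes Veniani's theorem and treats the remaining quartics family by family.

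Finer results are now available. Computer-aided lattice theory classifies the large configurations on smooth quartics \cite{DIS} and gives the sharp bound $52$ for singular $K3$ quartics \cite{DR1}. For non-$K3$ quartics the sharp bound is $31$ \cite{DR2}. Our concern here is only to reach $64$ quickly.

We start from an idea of Elkies \cite{Elk}, in the form explained in \cite[\S\,2.3]{DR2}. The classes of lines give a spherical set with two inner products, so that a quadratic estimate of the type found in \cite{DGS} applies. Degtyarev and Rams use it for normal non-$K3$ quartics, whose Betti numbers they obtain from the classification of singularities. We use the adjoint divisor instead, and this handles all non-$K3$ quartics at once, normal or not. For $K3$ quartics the estimate gives only $76$. Our main observation is that its error term yields the following.

\vspace*{1ex}
\noindent
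{\bf Proposition~\ref{pro-node}.} {\sl
Suppose that a $K3$ quartic $S$ has more than $64$ lines. Then $S$ is smooth or its only singularity is a node, and some line disjoint from $\sing(S)$ meets at least $14$ other lines.}

\vspace*{1ex}
\noindent
This removes both the study of lines through singular points and the triangle-free case. What remains are the lines that meet more than $18$ others. Rams and Sch\"utt \cite[\S\S\,4, 6]{RS} found the normal form of a smooth quartic with such a line, its automorphism of order three and its reducible plane sections. We recover these facts from Segre's Hessian computation and his inflectional tangents, by counting the poles of one rational function. The proof ends with a double count of the planes that cut out four lines. To our knowledge, Proposition~\ref{pro-node} and this double count are new.

Sect.~\ref{sect-reduction} reduces the problem to quartics with at most one node. Sect.~\ref{sect-line} deals with the lines that meet a fixed line, and Sect.~\ref{sect-planes} contains the double count and the proof of the theorem.

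\vspace*{1ex}
\noindent
{\em Conventions:} The ground field is $\CC$. As in \cite{GR}, {\em ruled by lines} means containing infinitely many lines. A node is a singularity of type $A_1$. We freely use the Hodge index theorem, Noether's formula, Kodaira's table of singular fibers and the basic invariants of $K3$ surfaces (see \cite{BHPV}).

\section{Reduction to quartics with at most one node} \label{sect-reduction}

In this section $S\subset\PP^3$ is given by an irreducible quartic form $f$. Let $X\to S$ be the minimal resolution of its normalization, $K$ the canonical class of $X$, and $h$ the pull-back of the plane class. Then $h$ is nef and $h^2=4$. The exceptional curves are the irreducible curves $E$ with $h.E=0$, and by minimality they satisfy $K.E\geq0$.

Since $\omega_S\cong\mathcal O_S$, we have $K=-Z$ for a divisor $Z$ supported over $\sing(S)$. This divisor is effective. Indeed, its non-exceptional part is the conductor divisor, so its negative part $Z_-$ is exceptional, and $Z_-\neq0$ would give $K.Z_-\leq Z_-^2<0$. If $Z=0$, then $S$ has at most rational double points and $X$ is a $K3$ surface. In this case we call $S$ a {\em $K3$ quartic}.

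We identify a line $\ell\subset S$ not contained in $\sing(S)$ with its strict transform. This is a smooth rational curve with
\[
h.\ell=1,\qquad K.\ell=-Z.\ell\leq0,\qquad \ell^2=-2-K.\ell .
\]
If a reduced curve $C\subset X$ is mapped into a plane that does not contain $\ell$, then $0\leq\ell.C\leq\ell.h$. Hence
\begin{equation} \label{eq-01}
\ell.C\in\{0,1\}\quad\text{if $C$ is another line, or a sum of distinct exceptional curves over one point.}
\end{equation}

By the Hodge index theorem, $V:=h^\perp\subset H^{1,1}(X,\RR)$ is a Euclidean space for $\langle v,v'\rangle:=-v.v'$. Its dimension is $d:=h^{1,1}(X)-1$. The vectors $v_\ell:=\ell-\frac14h$ lie in $V$, and $\langle v_\ell,v_{\ell'}\rangle=\frac14-\ell.\ell'$. The next lemma is Elkies' estimate, with the error term retained.

\begin{lem} \label{lem-gram}
Fix $a\in\{1,2\}$ and a set of $N$ lines $\ell\not\subset\sing(S)$ with $\ell^2=-a$. Summing over this set, define $s\in V$ and a symmetric operator $T$ on $V$ by
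$s:=\sum v_\ell$ and $T(v):=\sum\langle v,v_\ell\rangle v_\ell$. Then
\begin{equation} \label{eq-gram}
\tr T=\left(a+\tfrac14\right)N,\qquad \tr T^2+\tfrac12|s|^2=a(a+1)N+\tfrac3{16}N^2 .
\end{equation}
In particular, $(27-d)N\leq32d$ if $a=2$, and $(25-3d)N\leq32d$ if $a=1$.
\end{lem}

\begin{proof}
The first equality follows from $|v_\ell|^2=a+\frac14$. Evaluate the polynomial
\[
\left(t-\tfrac14\right)\left(t+\tfrac34\right)=t^2+\tfrac12t-\tfrac3{16}
\]
at $t=\langle v_\ell,v_{\ell'}\rangle$. The value is $a(a+1)$ for $\ell=\ell'$, and by \eqref{eq-01} it is zero otherwise. Summing over all ordered pairs gives the second equality. The inequalities now follow from $(\tr T)^2\leq d\tr T^2$.
\end{proof}

\begin{pro} \label{pro-nonK3}
Let $S$ be a non-$K3$ quartic. Assume either that $S$ is not ruled by lines, or that $\sing(S)$ is finite and contains no point of multiplicity four. Then $S$ has at most $58$ lines.
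\end{pro}

\begin{proof}
A general plane section is an irreducible quartic curve, so it has at most three singular points. Thus at most three lines lie in $\sing(S)$, and it suffices to bound the number of the others by $55$.

Suppose first that $K+h$ is not nef. By Mori's cone theorem for surfaces \cite[Thms~1.24, 1.28]{KM}, the closed cone of curves of $X$ is generated by its part where $K\geq0$ and by curves $C$ of three kinds: $(-1)$-curves, fibers of a $\PP^1$-bundle structure on $X$, and lines when $X\cong\PP^2$. As $h$ is nef, some such $C$ has $(K+h).C<0$.
\begin{itemize}
\item If $C$ is a $(-1)$-curve, then $h.C=0$, contrary to minimality.
\item If $C$ is a fiber, then $h.C=1$, so the images of the fibers are lines that cover $S$. They all meet $\sing(S)$, because $Z.C=2$. If $\sing(S)$ is finite, then infinitely many of them pass through one point, so $S$ is a cone and this point has multiplicity four. Either assumption therefore excludes this case.
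\item If $X\cong\PP^2$, then $h=2C$. No curve on $X$ has degree one, and we are done.
\end{itemize}

Now let $K+h$ be nef. From $(K+h)^2\geq0$ and $K.h\leq0$ we get $K^2\geq-4$. Since $Z\neq0$, we have $p_g(X)=0$, and Noether's formula gives
\[
d=9-8h^{0,1}(X)-K^2\leq13 .
\]
Moreover $-1\leq K.\ell\leq0$ for every line, so $\ell^2\in\{-1,-2\}$. By Lemma~\ref{lem-gram} at most $29$ lines have $\ell^2=-2$.

It remains to see that at most $26$ lines have $\ell^2=-1$. If $K+h$ is numerically trivial, then $K^2=4$ and $d\leq5$, and Lemma~\ref{lem-gram} allows at most $16$. Otherwise these lines lie in $(K+h)^\perp\subset H^{1,1}(X,\RR)$, a negative semidefinite space of dimension $d$. Divide by its radical and change the sign of the form. The lines become unit vectors, any two of which are orthogonal or opposite by \eqref{eq-01}. Hence there are at most $2d\leq26$ of them.
\end{proof}

On a $K3$ quartic we have $d=19$, and all lines and exceptional curves have square $-2$. So Lemma~\ref{lem-gram} shows that the number of lines is finite, in fact at most $76$.

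\begin{pro} \label{pro-node}
Suppose that a $K3$ quartic $S$ has more than $64$ lines. Then $S$ is smooth or its only singularity is a node, and some line disjoint from $\sing(S)$ meets at least $14$ other lines.
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem-gram} to all $N\geq65$ lines. The mean eigenvalue $\mu:=9N/76$ of $T$ satisfies $\mu^2>59$, and \eqref{eq-gram} becomes
\begin{equation} \label{eq-defect}
\tr\bigl((T-\mu)^2\bigr)+\tfrac12|s|^2=\tfrac3{38}N(76-N)\leq\tfrac3{38}\cdot65\cdot11<57 .
\end{equation}

Suppose that $X$ has two distinct exceptional curves $E_1,E_2$. Let $e_1,e_2$ be an orthonormal basis of their span $W\subset V$, and put
\[
\tau:=\langle Te_1,e_1\rangle+\langle Te_2,e_2\rangle=\sum_\ell|\mathrm{pr}_W(v_\ell)|^2,\qquad
\gamma:=\sum_\ell\ell.(E_1+E_2)\leq|s|\cdot|E_1+E_2| .
\]
Since $W$ is definite, $E_1.E_2$ is $0$ or $1$. In the first case \eqref{eq-01} gives $\tau=\gamma/2$, while $|E_1+E_2|=2$. In the second case no line meets both curves, so \eqref{eq-01} gives $\tau=2\gamma/3$, while $|E_1+E_2|=\sqrt2$. In both cases $|s|\geq\tau$. The left-hand side of \eqref{eq-defect} is therefore at least
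\[
\sum_{i=1}^2\bigl(\langle Te_i,e_i\rangle-\mu\bigr)^2+\tfrac12\tau^2\ \geq\ \tfrac12(\tau-2\mu)^2+\tfrac12\tau^2\ \geq\ \mu^2>59,
\]
a contradiction. So there is at most one exceptional curve, which proves the first assertion.

At most eight lines pass through a node. Indeed, write the affine equation at the node as a sum $f_2+f_3+f_4$ of forms of the indicated degrees. The lines correspond to their common zeroes in $\PP^2$, and the irreducible form $f_2$ cannot divide both $f_3$ and $f_4$, so B\'ezout's theorem applies. Let $s'$ be the sum of the $v_\ell$ over these lines, with $s'=0$ if $S$ is smooth. Then $|s'|\leq8\cdot\frac32=12$, and $|s|<11$ by \eqref{eq-defect}.

There are at least $57$ remaining lines. If each of them met at most $13$ others, each would satisfy $\langle s,v_\ell\rangle\geq\frac N4+2-13>5$. Summing, we would get $285<\langle s,s-s'\rangle<11\cdot23=253$, which is absurd.
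\end{proof}

\section{Counting lines that meet a fixed line} \label{sect-line}

In this section {\em the quartic $S$ has $\delta\in\{0,1\}$ nodes and no other singularities.} It is then a $K3$ quartic, so it has finitely many lines.

\begin{df}
A plane is {\em split} if it is disjoint from $\sing(S)$ and meets $S$ in four lines. For a line $\ell\subset S\setminus\sing(S)$, let $k(\ell)$ be the number of other lines on $S$ that meet $\ell$, and let $p(\ell)$ be the number of split planes containing $\ell$. Such a line is {\em special} if $k(\ell)\geq19$.
\end{df}

A plane section that avoids $\sing(S)$ is reduced: if $f=wg_1+g_2^2g_3$ with $g_2$ non-constant, then $S$ is singular where $w=g_1=g_2=0$. Also, all lines through a smooth point of $S$ lie in its tangent plane. So if two lines on $S$ meet at a smooth point, every line on $S$ that meets both lies in their plane. In particular,
\begin{equation} \label{eq-one}
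\text{a line on $S$ that does not lie in a given split plane meets exactly one of its four lines.}
\end{equation}

The planes through a line $\ell\subset S\setminus\sing(S)$ define a genus-one fibration $\phi_\ell:X\to\PP^1$. Its fibers are the residual cubics, except that the cubic through the node is replaced by its total transform. The Euler numbers of the singular fibers are positive and add up to $e(X)=24$. The following consequence goes back to Segre in the smooth case.

\begin{lem} \label{lem-euler}
Every line $\ell\subset S\setminus\sing(S)$ satisfies $2k(\ell)\leq24+3p(\ell)+2\delta$.
\end{lem}

\begin{proof}
Consider a fiber of $\phi_\ell$ with Euler number $e$ that contains exactly $j\geq1$ lines. If its plane is split, then $j=3$ and $e\geq3$, so $2j\leq e+3$. If its plane contains the node, then the fiber has at least $j+1$ components, so $e\geq j+1$ and $2j\leq j+3\leq e+2$. Otherwise the fiber is a line plus a smooth conic, and $2j=2\leq e$. Add up these inequalities.
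\end{proof}

For smooth quartics the next two lemmas are due to Rams and Sch\"utt \cite[\S\,4]{RS}; see \cite{Ven} for the singular case. Step~1 below is Segre's argument.

\begin{lem} \label{lem-normal}
If $\ell$ is special, then in suitable coordinates $\ell=\{z=w=0\}$ and
\begin{equation} \label{eq-normal}
f=x^3z+y^3w+xy\,q(z,w)+g(z,w),
\end{equation}
where $q$ and $g$ are forms of degrees $2$ and $4$.
\end{lem}

\begin{proof}
Let $\ell=\{z=w=0\}$ and write $f\equiv\alpha(x,y)z+\beta(x,y)w$ modulo $(z,w)^2$. The cubic forms $\alpha,\beta$ have no common zero, so $\lambda:=-\alpha/\beta$ is a map $\ell\to\PP^1$ of degree three. For $P=(x_0,y_0)\neq0$, viewed as a point of $\ell$, the residual cubic in the tangent plane $T_PS$ is
\[
\Gamma_P(x,y,u):=f\bigl(x,\,y,\,\beta(P)u,\,-\alpha(P)u\bigr)/u .
\]
It passes through $P$ and contains every line on $S$ through $P$ other than $\ell$.

\smallskip
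\noindent
{\sl Step 1. The Hessian of $\Gamma_P$ vanishes at $P$, for every $P$.}

\noindent
Let $H(P)$ be the Hessian determinant of $\Gamma_P$ at $(x_0,y_0,0)$. An entry of the Hessian matrix that involves $i$ derivatives with respect to $u$ has degree $4+3i$ in $P$. So $H$ is a binary form of degree $18$.

To work near a given point of $\ell$, we change $(x,y)$ and $(z,w)$ linearly so that $y\neq0$ and $\beta\neq0$ there, and we put $y=1$. Write
\[
f(x,1,z,tz)/z=A+Bz+Cz^2+Dz^3,\qquad A,B,C,D\in\CC[x,t],\qquad A=\beta(x)\bigl(t-\lambda(x)\bigr).
\]
We regard these polynomials and their partial derivatives as functions on $\ell$, by substituting $t=\lambda(x)$ after differentiating. Then $A=0$ and
\begin{equation} \label{eq-A}
A_x=-\beta\lambda',\qquad A_{xx}=-\beta\lambda''-2\beta'\lambda' .
\end{equation}
In the coordinates $\eta:=x-x_0$ and $z$, the cubic $\Gamma_P$ has the equation
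\begin{equation} \label{eq-taylor}
(A_x\eta+Bz)+\left(\tfrac12A_{xx}\eta^2+B_x\eta z+Cz^2\right)+(\text{cubic terms})=0 ,
\end{equation}
with coefficients evaluated at $x_0$. By Euler's identity, $H$ equals, up to a unit,
\begin{equation} \label{eq-hessian}
\tfrac12A_{xx}B^2-A_xB_xB+A_x^2C .
\end{equation}
This is the quadratic part of \eqref{eq-taylor} evaluated on the tangent vector $(-B,A_x)$. So it vanishes at $P$ if $\Gamma_P$ contains a line through $P$. If there are two such lines, then $A_x$ and $B$ vanish at $P$, and \eqref{eq-hessian} vanishes to order at least two. If there are three, then $A_{xx}$, $B_x$ and $C$ vanish as well, and the order is at least three. Thus $H$ has at least $k(\ell)\geq19$ zeroes counted with multiplicity, and $H\equiv0$.

\smallskip
\noindent
{\sl Step 2. The map $\lambda$ has two points of ramification index three.}

\noindent
Where $\lambda$ is unramified, $\Gamma_P$ has a tangent line $L_P\neq\ell$ at $P$, given locally by
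\[
\eta=\xi z,\quad w=\lambda z,\qquad\text{where }\ \xi:=-B/A_x .
\]
By Step~1 it is an inflectional tangent or a component of $\Gamma_P$, so $f|_{L_P}=c(P)u^4$ for a scalar $c(P)$. Multiplying $(x_0,y_0)$ by $\kappa$ multiplies $u$ by $\kappa^{-3}$. Hence $c$ is a homogeneous rational function of degree $12$. It is not identically zero, because $S$ has only finitely many lines. Evaluating $f$ at the point of $L_P$ with $y=0$ and $z=1$, we find
\[
c=\beta^4f(\xi,0,1,\lambda).
\]
This is a polynomial of degree at most three in $\xi$, with regular coefficients.

Let $P$ have ramification index $\nu\in\{2,3\}$. By \eqref{eq-A}, the functions $A_x$ and $A_{xx}$ have orders exactly $\nu-1$ and $\nu-2$ at $P$. Since \eqref{eq-hessian} vanishes identically,
\begin{equation} \label{eq-B}
B(P)=0\quad\text{at every ramification point $P$ of $\lambda$.}
\end{equation}
So $\xi$ is regular at $P$ if $\nu=2$, and has at most a simple pole if $\nu=3$. If $r$ denotes the number of points of index three, then $c$ has at most $3r$ poles counted with multiplicity, hence at most $12+3r$ zeroes.

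At a point $P$ of index two, the line $L_P$ and the formula $f|_{L_P}=c(P)u^4$ extend by continuity. Differentiating $A_x\xi+B=0$ along $\ell$ and using $\lambda'(P)=A_x(P)=0$, we obtain $A_{xx}\xi+B_x=0$ at $P$. Step~1 gives $\frac12A_{xx}\xi^2+B_x\xi+C=0$. So the tangent cone of $\Gamma_P$ at $P$ is $\frac12A_{xx}(\eta-\xi z)^2=0$, with $A_{xx}(P)\neq0$.

Thus at a point $P$ of index one or two, the only possible line on $S$ other than $\ell$ is $L_P$, and it lies on $S$ only if $c(P)=0$. At a point of index three there are at most three such lines. Therefore $19\leq k(\ell)\leq(12+3r)+3r$, and $r\geq2$.

\smallskip
\noindent
{\sl Step 3. The equation.}

\noindent
By Step~2 we may choose coordinates with $\alpha=x^3$ and $\beta=y^3$. By adding linear forms in $z,w$ to $x$ and $y$, we remove the monomials $x^2z^2$, $x^2zw$, $y^2zw$, $y^2w^2$ from $f$. Applying \eqref{eq-B} to the new equation at both ramification points shows that $y^2z^2$ and $x^2w^2$ do not occur either. So the part of $f$ of degree two in $z,w$ has the form $xy\,q(z,w)$.

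Now $A=x^3+t$ and $B=xq(1,t)$, so the first two terms of \eqref{eq-hessian} cancel. It follows that $C(x,-x^3)\equiv0$. Since $C(x,t)$ has degree at most one in $x$, this forces $C=0$, and we obtain \eqref{eq-normal}.
\end{proof}

For each special line $\ell$ we fix such coordinates. The form \eqref{eq-normal} is invariant under the linear map
\[
\sigma_\ell:(x,y,z,w)\mapsto(\omega x,\omega^2y,z,w),\qquad\omega:=e^{2\pi i/3}.
\]

\begin{lem} \label{lem-special}
Let $\ell$ be special. In a plane through $\ell$, the residual cubic is either irreducible or of one of the following types: \\
(i) a union of lines that $\sigma_\ell$ permutes transitively; \\
(ii) a line $m$ together with a smooth conic that is tangent to $\ell$ but not to $m$. \\
Exactly six planes have type (i), and one or two have type (ii). In particular, $k(\ell)\leq20$.
\end{lem}

\begin{proof}
Put $\Delta:=q^3+27zwg$. In the plane $(z,w)=(au,bu)$ the residual cubic is
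\[
ax^3+by^3+q(a,b)\,xyu+g(a,b)\,u^3 .
\]
Let $ab\neq0$. If $\Delta(a,b)=0$, then after rescaling $x$ and $y$ the cubic equals $\prod_{j=0}^2(\omega^jx+\omega^{2j}y+\kappa u)$ for some $\kappa\in\CC$, which has type (i). If $\Delta(a,b)\neq0$, the cubic is irreducible: it is smooth when $g(a,b)\neq0$, and otherwise it is linear in $u$ with coprime coefficients.

For $(a,b)=(1,0)$ the cubic is $x^3+q_0xyz+g_0z^3$, where $q_0:=q(1,0)$ and $g_0:=g(1,0)$, and we have $\Delta(1,0)=q_0^3$. It has type (i) if $q_0=0$, and it is irreducible if $q_0g_0\neq0$. In the remaining case it is $x(x^2+q_0yz)$, which has type (ii). The case $(a,b)=(0,1)$ is symmetric.

So the planes of type (i) are the zeroes of the sextic $\Delta$, which is non-zero because $S$ has finitely many lines. Hence at most six planes have type (i), and at most two have type (ii). The rest follows from $k(\ell)\geq19$.
\end{proof}

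\section{Counting split planes} \label{sect-planes}

\begin{pro} \label{pro-K3}
A $K3$ quartic has at most $64$ lines.
\end{pro}

\begin{proof}
Suppose that $S$ has $N\geq65$ lines. By Proposition~\ref{pro-node} the results of Sect.~\ref{sect-line} apply, and some line has $k\geq14$. By Lemma~\ref{lem-euler} that line lies in a split plane. Let $M\geq1$ be the number of split planes.

\smallskip
\noindent
{\sl Claim 1. Every split plane contains a special line. Every line $n$ in a split plane satisfies $k(n)\geq18$ and $4\leq p(n)\leq6$.}

\noindent
By \eqref{eq-one}, the values of $k$ on the four lines of a split plane add up to $12+(N-4)\geq73$. So one of them, say $\ell$, is special. By Lemma~\ref{lem-special} we have $k(\ell)\leq20$, and $\sigma_\ell$ permutes the other three lines transitively. Their common value of $k$ is thus at least $53/3$, hence at least $18$. Lemma~\ref{lem-euler} now gives $p\geq4$ for all four lines. Finally, $3p\leq k\leq20$ gives $p\leq6$.
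\hfill$\Box_{\mbox{\tiny Claim 1}}$

\smallskip
\noindent
{\sl Claim 2. If $\ell$ is special, then $M\geq10p(\ell)$. If equality holds, then $p(n)=4$ for every line $n\neq\ell$ in a split plane through $\ell$.}

\noindent
There are $3p(\ell)$ such lines $n$. Each lies in $p(n)-1\geq3$ split planes that do not contain $\ell$, and by \eqref{eq-one} no such plane arises from two different lines $n$. Adding the $p(\ell)$ split planes through $\ell$ gives the claim.
\hfill$\Box_{\mbox{\tiny Claim 2}}$

\smallskip
\noindent
{\sl Claim 3. The quartic $S$ is smooth.}

\noindent
Claims~1 and~2 give $M\geq40$. Each split plane contains a special line, and each special line lies in at most six split planes. So there are at least seven special lines.

The algebraic group $G\subset\mathrm{GL}_4(\CC)$ of linear maps preserving $f$ is finite. Indeed, it acts on the $K3$ surface $X$, which has no non-zero vector fields. So its identity component consists of scalars, and a scalar that preserves $f$ is a fourth root of unity.

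Suppose that $S$ has a node, represented by $o\in\CC^4$. As the node is unique, $o$ is an eigenvector of every $\sigma_\ell$. As the node is not on $\ell$, the eigenvalue is $1$. Take a linear form that does not vanish at $o$ and average it over the subgroup of $G$ generated by the maps $\sigma_\ell$. The result is a non-zero linear form invariant under each $\sigma_\ell$. In the coordinates \eqref{eq-normal} such a form involves only $z$ and $w$, so it vanishes on $\ell$. Thus at least seven lines on $S$ are coplanar, which is impossible.
\hfill$\Box_{\mbox{\tiny Claim 3}}$

\smallskip
Since $S$ is smooth, all planes of type (i) are split. So $p(\ell)=6$ for every special line $\ell$. Fix a special line $\ell$, and let $m$ be the residual line in a plane of type (ii) through it.

\smallskip
\noindent
{\sl Claim 4. We have $p(m)=0$ and $k(m)\leq10$.}

\noindent
The map $\sigma_\ell$ preserves $m$, so it permutes the lines that meet $m$. Such a line $n\neq\ell$ is disjoint from $\ell$, because the plane spanned by $\ell$ and $m$ contains no third line. By \eqref{eq-one}, the line $n$ meets exactly one of the three residual lines in a split plane through $\ell$. As $\sigma_\ell$ permutes these cyclically, $\sigma_\ell(n)\neq n$. Hence
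\[
k(m)\equiv1\pmod3 .
\]
In the plane spanned by $\ell$ and $m$, the cubic residual to $m$ consists of $\ell$ and a smooth conic not tangent to $m$. So Lemma~\ref{lem-special} shows that $m$ is not special. The congruence then gives $k(m)\leq16$, and Claim~1 gives $p(m)=0$. Now Lemma~\ref{lem-euler} yields $k(m)\leq12$, which the congruence improves to $k(m)\leq10$.
\hfill$\Box_{\mbox{\tiny Claim 4}}$

\smallskip
By Claim~4 and \eqref{eq-one}, every split plane contains exactly one line that meets $m$. Summing over the lines $n\neq m$ that meet $m$, and using Claims~1 and~2, we get
\[
60\leq M=\sum_n p(n)\leq6k(m)\leq60 .
\]
So exactly ten lines $n$ meet $m$, each has $p(n)=6$, and equality holds in Claim~2 for every special line.

Each of these ten lines $n$ is special. Indeed, a split plane through $n$ contains a special line $\ell'$, and $\ell'\neq n$ would give $p(n)=4$ by Claim~2. The plane spanned by $n$ and $m$ is not split, so it has type (ii) with respect to $n$. The corresponding fiber of $\phi_m$ therefore consists of $n$ and a smooth conic tangent to $n$, and its Euler number is $3$. These ten distinct fibers give $30\leq e(X)=24$, a contradiction.
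\end{proof}

\begin{thm} \label{thm-main}
The number of lines on a complex quartic surface $S$ is at most $64$ in each of the following cases: \\
(a) $S\subset\PP^3$, the set $\sing(S)$ is finite, and no point of $S$ has multiplicity four; \\
(b) $S\subset\CC^3$, and $S$ is not ruled by lines.
\end{thm}

\begin{proof}
(a) Since $\sing(S)$ is finite, the equation of $S$ is irreducible. Apply Proposition~\ref{pro-K3} if $S$ is a $K3$ quartic, and Proposition~\ref{pro-nonK3} otherwise.

(b) The closure $\overline S\subset\PP^3$ has at most four lines at infinity, so it is not ruled by lines either. Its equation is irreducible, because a factor of degree one or two would give infinitely many lines. So one of the same two propositions applies to $\overline S$.
\end{proof}

Schur's smooth quartic $x^4-xy^3=z^4-zw^3$ has $64$ lines \cite{Schur}, and it keeps all of them when a general plane is removed. So the number $64$ cannot be lowered in either part.

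\end{document}
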